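# Belief propagation without calibration: amplification and optimal recovery in sparse block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study belief propagation (BP) on the sparse two-community block model when the initial messages do not report their own reliability. They may be hard guesses, or uniformly random numbers with a tiny tilt toward the truth. Whenever $(a-b)^2>2(a+b)$, we show that BP amplifies an arbitrarily small tilt to a constant correlation. In a window above this threshold, and at every average degree, we show that BP also corrects its own confidence and reaches the Bayes-optimal accuracy. On an $n$-vertex graph, a tilt of size $n^{-\alpha}$ suffices for a small $\alpha>0$. The amplification theorem holds for a general class of saturating update rules.

## 1. Introduction

### 1.1. Belief propagation on sparse block models

In the two-community block model, each of $n$ vertices receives a random sign. Two vertices are joined with probability $a/n$ if their signs agree and $b/n$ otherwise. Decelle, Krzakala, Moore and Zdeborová [DKMZ] predicted that the signs can be estimated nontrivially exactly when $(a-b)^2>2(a+b)$. They also predicted that BP from random messages then attains the best possible accuracy. The threshold was established in [MNS15, Mas, MNS18].

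Mossel, Neeman and Sly [MNS16] obtained optimal accuracy at large signal-to-noise ratio by feeding a rough partition into BP. Abbe, Cornacchia, Gu and Polyanskiy [ACGP] enlarged the range, and Yu and Polyanskiy [YP] extended it to the threshold. Recently Hopkins, Hua, Mohanty, Rajaraman and Steurer [HHMRS] showed that a nonbacktracking eigenvector, once rounded and rescaled, can serve as the rough partition.

These algorithms prepare their input before running BP. In [MNS16] a weighted majority first makes the input highly accurate. The theorem of [YP], on which [HHMRS] relies, requires *calibrated* input: a message claiming 90% confidence must be right 90% of the time. Its proof compares information channels, and this works because calibrated BP computes true posteriors.

Random messages are far from calibrated. They also cannot be treated by linearizing at the trivial fixed point, because above the threshold BP amplifies noise as well as signal. The noise saturates the update rule, which weakens the response to the signal. We ask whether the signal still prevails.

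### 1.2. Our results: uncalibrated messages

Informally, we prove the following.

**Theorem 1.1.** *Suppose $(a-b)^2>2(a+b)$. Start BP from independent messages whose law leans toward the true labels by at least $n^{-\alpha}$, where $\alpha=\alpha(a,b)>0$, and is otherwise arbitrary. After $O(\log n)$ rounds, the beliefs have constant correlation with the labels. If $(a-b)^2/(2(a+b))$ is sufficiently close to $1$, their expected accuracy is asymptotically optimal.*

No lower bound on the average degree is needed beyond the one implied by the threshold.

This falls short of the full prediction of [DKMZ] in two ways. An untilted random start corresponds to $\alpha=1/2$. That case requires following BP, with a correction for non-edges, long after neighborhoods stop being trees, and we do not do this. Also, we prove amplification for all parameters above the threshold, but optimality only in a window.

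The closest earlier work on the underlying tree recursion concerns the $\pm J$ spin glass on the Bethe lattice. Chayes, Chayes, Sethna and Thouless [CCST] and Carlson et al. [CCCST] studied its ordered solutions near the phase boundaries by moment and bifurcation methods. Our expansions in Section 4 are in that tradition, whereas Section 3 is not perturbative in the parameters. In other models, [CMV] analyzes BP from nearly uniform messages for planted coloring, and [LFW] analyzes approximate message passing from a random start on dense Gaussian data.

### 1.3. Three kinds of messages

Multiply each message by the true label of its sender. Three classes of laws will appear.

- *Symmetric* laws describe pure noise.
- *Aligned* laws favor the correct sign, with no relation between confidence and accuracy.
- *Calibrated* laws describe true posteriors.

BP preserves each class. We first show that aligned laws are repelled by the symmetric ones. We then show that, near the threshold, they are attracted to the calibrated ones.

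## 2. Definitions and main results

### 2.1. The block model

Fix distinct $a,b>0$ and put
$$d=\frac{a+b}2,\qquad \theta=\frac{|a-b|}{a+b}\in(0,1),\qquad s=d\theta^2 .$$
The threshold is $s=1$. The labels $\sigma_v\in\{\pm1\}$ are independent and uniform. Let $f_\lambda(h)=\operatorname{artanh}(\lambda\tanh h)$. For $a>b$, the BP messages and beliefs are
$$h^{k+1}_{v\to u}=\sum_{w\sim v,\ w\ne u}f_\theta(h^k_{w\to v}),\qquad m_{v,k+1}=\tanh\sum_{w\sim v}f_\theta(h^k_{w\to v}). \tag{2.1}$$
For $a<b$ one uses $-f_\theta$. The recursion (2.2) below is the same in both cases, so we assume $a>b$.

A *start with law $\pi$* means that $h^0_{v\to u}=\sigma_vH_{v\to u}$, where the $H_{v\to u}$ have law $\pi$ on $[-\infty,\infty]$ and are independent of each other and of the labeled graph.

### 2.2. Broadcasting on trees

Take a Galton–Watson tree with $\operatorname{Pois}(d)$ offspring and root $\rho$. The root label is uniform, and each child independently agrees with its parent with probability $(1+\theta)/2$. Let $X_k$ be the conditional mean of $\sigma_\rho$ given the tree to depth $k$ and the labels at depth $k$. Set
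$$x_*=\lim_k \mathbb E X_k^2,\qquad p_T=\tfrac12+\tfrac12\lim_k\mathbb E|X_k| .$$
Both sequences are nonincreasing, and $x_*>0$ when $s>1$ [EKPS]. The number $p_T$ is the optimal asymptotic accuracy in the block model [MNS16, YP].

Give each vertex $v$ at depth $k$ the message $\sigma_vH_v$, with independent $H_v\sim\pi$, and pass messages toward the root using an odd function $f$. The root message multiplied by $\sigma_\rho$ has the law of $H_k$, where $H_0\sim\pi$ and
$$H_{k+1}\overset{d}{=}\sum_{i=1}^{D}\xi_i\,f\big(H_k^{(i)}\big). \tag{2.2}$$
Here $D\sim\operatorname{Pois}(d)$, the $\xi_i$ are signs of mean $\theta$, and all variables are independent. We write $\mathcal T$ for this map on laws.

For a law $\pi$, write $M=\tanh H$ and $\mu_j(\pi)=\mathbb EM^j$. When $f=f_\theta$, the root belief $m_{\rho,k}$ satisfies
$$\mathbb E[\sigma_\rho m_{\rho,k}]=\mathbb E[X_km_{\rho,k}]=\mu_1(\mathcal T^k\pi),\qquad \mathbb Em_{\rho,k}^2=\mu_2(\mathcal T^k\pi). \tag{2.3}$$

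### 2.3. Alignment and calibration

**Definition 2.1.** A law is *aligned* if $\Pr(H>t)\ge\Pr(H<-t)$ for all $t\ge0$. Equivalently, $\mathbb Eg(H)\ge0$ for every bounded, odd, nondecreasing $g$. A law is *calibrated* if $\mathbb E[(1-M)\varphi(M)]=0$ for every odd polynomial $\varphi$.

Calibration says that $M$ is positive with conditional probability $(1+|M|)/2$ given $|M|>0$. It is preserved by independent sums and by the edge step $H\mapsto\xi f_\theta(H)$. For a calibrated start, $m_{\rho,k}$ is the posterior mean of $\sigma_\rho$ given the tree and the leaf messages.

Here are two aligned, uncalibrated laws with $\mu_1=\eta$, for $0<\eta\le1/3$:

- hard guesses, where $M=\pm1$ with probabilities $(1\pm\eta)/2$;
- tilted uniform messages, where $M$ has density $(1+3\eta m)/2$ on $[-1,1]$.

**Theorem 2.2 (Yu and Polyanskiy [YP, Theorem 1]).** *Let $f=f_\theta$. For every calibrated $\pi\ne\delta_0$, including $\delta_{+\infty}$, the laws $\mathcal T^k\pi$ converge weakly to the same limit. In particular, $\mu_2(\mathcal T^k\pi)\to x_*$.*

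### 2.4. Our results

Call $f$ *cautious* if it is odd, bounded and $C^2$, and if
$$0<f'\le\theta,\qquad |f''|\le Kf'$$
for some $K$. The rule $f_\lambda$ is cautious, with $K=2$, whenever $0<\lambda\le\theta$. Define the *bias* $\beta_k=\mathbb Ef(H_k)$.

**Theorem 2.3 (Amplification).** *Let $f$ be cautious, with $d\theta f'(0)>1$. There are $c,\gamma>0$, depending only on $d,\theta,f$, such that every aligned start satisfies*
$$\beta_k\ge c\min\{1,e^{\gamma k}\beta_0\}\qquad\text{for all }k\ge0 .$$
*In the other direction, $\beta_k\le(d\theta\sup f')^k\beta_0$ for every cautious $f$ and aligned start.*

Thus BP run with any parameter $0<\lambda\le\theta$ has amplification threshold exactly $d\theta\lambda=1$.

For $f=f_\theta$ we have $\theta\tanh'\le f'\le\theta(1-\theta^2)^{-1}\tanh'$. By alignment, the bias and $\mu_1$ are then comparable. Hence, when $s>1$,
$$\mu_1(\mathcal T^k\pi)\ge c\min\{1,e^{\gamma k}\mu_1(\pi)\}. \tag{2.4}$$

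**Theorem 2.4 (Optimality).** *For every $d_0>1$ there is $\varepsilon>0$ with the following property. Let $d\ge d_0$, $1<s\le1+\varepsilon$ and $f=f_\theta$. Let $\pi^{(n)}$ be aligned laws with $\mu_1(\pi^{(n)})>0$, and suppose that*
$$k_n-\gamma^{-1}\log\big(1/\mu_1(\pi^{(n)})\big)\to\infty ,$$
*with $\gamma$ as in (2.4). Then BP started with law $\pi^{(n)}$ satisfies $\mathbb E(m_{\rho,k_n}-X_{k_n})^2\to0$.*

For example, flip each leaf label with any fixed probability below $1/2$, and apply the estimator designed for noiseless leaves. In this window, its output is asymptotically unchanged by the flips.

**Theorem 2.5 (Block models).** *If $s>1$, there are $\alpha,r,c>0$ such that the following holds. Run (2.1) for $k_n=\lfloor r\log n\rfloor$ rounds from aligned laws $\pi^{(n)}$ with $\mu_1(\pi^{(n)})\ge n^{-\alpha}$. Then*
$$\liminf_n\ \mathbb E\,\frac1n\sum_v\sigma_vm_{v,k_n}\ge c .$$
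*For the parameters of Theorem 2.4, the expected fraction of vertices labeled correctly by $\operatorname{sgn}(m_{v,k_n})$ tends to $p_T$. Ties are broken at random.*

### 2.5. Proof outline

Along a path of length $N$, the bias is multiplied by roughly $d^N\,\mathbb E\prod\theta f'$. The variance of a perturbation is multiplied by roughly $d^N\,\mathbb E\prod(f')^2$.

If the noise stays large, the Efron–Stein inequality prevents the second quantity from decaying. Since $f'\le\theta$, with a definite gap where the rule saturates, the first quantity must grow exponentially. If the noise becomes small, linear instability takes over. This gives Theorem 2.3.

For Theorem 2.4, we regard the failure of calibration as a linear functional on the Hardy space of the disc. It obeys an exact recursion in which adding a message acts unitarily. Near the threshold, the ratio of its norm to the bias contracts.

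## 3. Amplification on Galton–Watson trees

In this section $f$ is cautious, and constants may depend on $d,\theta,f$. Put
$$J=\sup f,\qquad W_k=f(H_k),\qquad L=\exp\frac{2JK}{1-\theta}.$$

### 3.1. A linear recursion for the bias

Let $Q$ be a finite measure on $\mathbb R$, and let $\check Q$ be its reflection about $0$. For $t\in[-1,1]$, define
$$Q_t=\frac{1+t}2Q+\frac{1-t}2\check Q,\qquad P_t=e^{-d}\sum_{j\ge0}\frac{d^j}{j!}Q_t^{*j},\qquad P=\frac12\int_{-1}^1P_t\,dt. \tag{3.1}$$
The reflection of $P_t$ is $P_{-t}$, so $P$ is symmetric. We write $\nu(g)$ for the integral of $g$ against a measure $\nu$.

**Lemma 3.1.** *For bounded odd $g$, we have $P_1(g)=d\cdot(Q*P)(g)$.*

*Proof.* Termwise differentiation gives $\partial_tP_t=\frac d2(Q-\check Q)*P_t$. Integrating over $t$, we get
$$2P_1(g)=d\cdot\big((Q-\check Q)*P\big)(g).$$
Since $P$ is symmetric, $(\check Q*P)(g)=-(Q*P)(g)$. ∎

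Take $Q$ to be the law of $\xi W_k$. Then $P_1$ is the law of $H_{k+1}$, and $P$ is a probability measure. Let $U_k\sim P$ be independent of $W_k$. The function $w\mapsto\mathbb Eg(U_k+w)$ is odd, so
$$\mathbb Eg(H_{k+1})=d\theta\,\mathbb Eg(U_k+W_k). \tag{3.2}$$
That function is nondecreasing whenever $g$ is. Hence $\mathcal T$ preserves alignment.

Take the $U_j$ to be independent, and define random maps by
$$\Phi_0(w)=w,\qquad \Phi_{j+1}(w)=f\big(U_j+\Phi_j(w)\big).$$
Set
$$R_N=(d\theta)^N\,\mathbb E\Phi_N'(0).$$
The chain rule gives $|(\log\Phi_N')'|\le K(1+\theta+\theta^2+\cdots)$. We therefore have the bounded distortion estimate
$$L^{-1}\le \Phi_N'(w)/\Phi_N'(w')\le L\qquad (w,w'\in[-J,J]), \tag{3.3}$$
for all values of the $U_j$.

**Lemma 3.2.** *For an aligned start, $\beta_N\ge L^{-1}R_N\beta_0$. Moreover,*
$$c_1\beta_k\le\beta_{k+1}\le d\theta(\sup f')\beta_k,\qquad c_1:=d\theta e^{-d}\min_{[-J,J]}f'\in(0,1).$$

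*Proof.* Let $O_k(w)=\Pr(W_k>w)-\Pr(W_k<-w)$, which is nonnegative. For odd $C^1$ functions $g$,
$$\mathbb Eg(W_k)=\int_0^Jg'(w)O_k(w)\,dw .$$
In particular, $\beta_k=\int_0^JO_k$. Iterating (3.2) gives
$$\beta_N=(d\theta)^N\int_0^J\mathbb E\Phi_N'(w)\,O_0(w)\,dw ,$$
and the first claim follows from (3.3). The other two follow from the one-step formula, since $\Pr(U_k=0)\ge e^{-d}$. ∎

### 3.2. Symmetric starts

For a symmetric start, the signs in (2.2) can be dropped, and $U_j$ has the law of $H_{j+1}$. We do not need to know whether these laws converge.

**Proposition 3.3.** *Suppose $d\theta f'(0)>1$. For every $A$ there is $N_0$ such that every symmetric start has $R_N\ge A$ for some $1\le N\le N_0$.*

Write $v_j=\mathbb EW_j^2$. Since $|f(h)|\le\theta|h|$ and $\mathbb EH_{j+1}^2=dv_j$, we have
$$v_{j+1}\le sv_j. \tag{3.4}$$
We treat large and small variances separately.

**Lemma 3.4.** *For each $\eta>0$ there is $\kappa(\eta)>0$ such that every symmetric start satisfies*
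$$R_N\ge\frac{v_N}{(LJ)^2}\,\big(1+\kappa(\eta)\big)^{\#\{j<N:\ v_j\ge\eta\}} .$$

*Proof.* Realize $W_N$ as a function $F$ of independent copies $w_u$ of $W_0$, placed at depth $N$ of the tree. Given the tree, $F$ is odd and so has mean zero. Let $F_u$ be obtained by replacing $w_u$ with $0$. The Efron–Stein inequality [ES], applied conditionally on the tree, gives
$$v_N\le\mathbb E\sum_u(F-F_u)^2 .$$

Apply the Poisson size-bias formula at each vertex on the path from $u$ to the root. The sum over $u$ becomes a factor $d^N$. The sums of side messages along the path become independent copies of $U_0,\dots,U_{N-1}$. By (3.3),
$$v_N\le d^N\,\mathbb E\big(\Phi_N(W_0)-\Phi_N(0)\big)^2\le (LJ)^2\,d^N\,\mathbb E\big[\Phi_N'(0)^2\big]. \tag{3.5}$$

Put $Y_j=U_j+\Phi_j(0)$, so that $\Phi_N'(0)=\prod_{j<N}f'(Y_j)$. Let $\Pr^*$ be the law of $(U_j)$ reweighted in proportion to $\Phi_N'(0)$. Then
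$$d^N\,\mathbb E\big[\Phi_N'(0)^2\big]=R_N\;\mathbb E^*\prod_{j<N}\frac{f'(Y_j)}\theta . \tag{3.6}$$
Every factor on the right is at most $1$. We show that each index with $v_j\ge\eta$ gives a definite loss.

The function $f'$ is integrable and $\log f'$ is Lipschitz. So there is $y_0>0$ such that $f'\le\theta/2$ on $[y_0,\infty)$. If $v_j\ge\eta$, symmetry gives
$$\Pr\big(W_j\ge\sqrt{\eta/2}\big)\ge\eta/(4J^2).$$
Let $\ell=\lceil(y_0+J)/\sqrt{\eta/2}\rceil$, and let $E_j=\{y_0+J\le U_j\le\ell J\}$. This event occurs if $U_j$ has exactly $\ell$ summands, each at least $\sqrt{\eta/2}$. Thus $\Pr(E_j)\ge p(\eta)>0$. On $E_j$, we have $y_0\le Y_j\le(\ell+1)J$.

Under $\Pr^*$, condition on $U_0,\dots,U_{j-1}$. The density of $U_j$ with respect to its original law is proportional to $f'(Y_j)\psi_j(f(Y_j))$, where $\psi_j$ is the expected derivative of the remaining composition. By (3.3), $\psi_j$ varies by at most a factor $L$ on $[-J,J]$. Therefore
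$$\Pr\nolimits^*(E_j\mid U_0,\dots,U_{j-1})\ge\frac{p(\eta)}{\theta L}\min_{|y|\le(\ell+1)J}f'(y)=:p'(\eta)>0 .$$
By successive conditioning, the last expectation in (3.6) is at most $(1-p'(\eta)/2)^{\#\{j<N:\,v_j\ge\eta\}}$. Combining this with (3.5) proves the lemma. ∎

**Lemma 3.5.** *Suppose $d\theta f'(0)>1$. There are $\eta_0,c_0>0$ and $\Lambda>1$ such that, for a symmetric start with $v_j\le\eta_0$ for $i\le j<N$,*
$$R_N\ge c_0\Lambda^{N-i}R_i .$$

*Proof.* Choose $y_1>0$ with $d\theta\min_{|y|\le y_1}f'(y)>1$. Restrict to the event that $|U_j|\le(1-\theta)y_1/2$ for all $i\le j<N$. It is independent of $\Phi_i$. By Chebyshev's inequality, its probability is at least $(1-C\eta_0)^{N-i}$.

On this event, $|Y_j|\le y_1/2+\theta^{j-i}J$. So $|Y_j|\le y_1$ except at a bounded number of indices, and at those indices $f'(Y_j)$ is bounded below. It remains to take $\eta_0$ small. ∎

*Proof of Proposition 3.3.* Choose $\ell\ge1$ such that
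$$c_0\Lambda^\ell\min\{1,\ c_1\eta_0/(LJ)^2\}\ge A .$$
Our hypothesis implies $s>1$. Put $\eta_1=\eta_0s^{-\ell}$, and choose $N_1\ge1$ such that $\eta_1(1+\kappa(\eta_1))^{N_1}\ge A(LJ)^2$.

If $v_j>\eta_1$ for all $j\le N_1$, Lemma 3.4 gives $R_{N_1}\ge A$.

Otherwise, take $j\le N_1$ with $v_j\le\eta_1$. By (3.4), the variances at times $j,\dots,j+\ell$ are at most $\eta_0$. If all earlier variances are also at most $\eta_0$, Lemma 3.5 gives $R_{j+\ell}\ge A$.

In the remaining case, let $i<j$ be the last index before $j$ with $v_i>\eta_0$. Lemma 3.4 gives $R_i\ge\eta_0/(LJ)^2$. Restricting to $U_i=0$ gives $R_{i+1}\ge c_1R_i$. Applying Lemma 3.5 from time $i+1$, we again get $R_{j+\ell}\ge A$. So $N_0=N_1+\ell$ suffices. ∎

### 3.3. Combining the estimates

*Proof of Theorem 2.3.* The upper bound is in Lemma 3.2. For the lower bound, take $N_0$ from Proposition 3.3 with $A=3L$.

Compare an aligned start with its symmetrization, marking the latter by tildes. Since $W_0$ stochastically dominates $-W_0$, their Wasserstein-1 distance is $2\beta_0$. Hence $W_0$ and $\widetilde W_0$ are at distance at most $\beta_0$.

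Couple the Poisson sums term by term. Multiplication by an independent sign does not change a symmetric law. By induction, $W_j$ and $\widetilde W_j$ are therefore at distance at most $(d\theta)^j\beta_0$, and $U_j$ and $\widetilde U_j$ are at distance at most $d(d\theta)^j\beta_0$. For $N\le N_0$, the quantity $\Phi_N'(0)$ is a Lipschitz function of $(U_j)$. It follows that
$$|R_N-\widetilde R_N|\le C\beta_0 .$$

This argument can be started at any time. By Lemma 3.2, there is thus $\beta_*>0$ such that
$$\beta_k\le\beta_*\quad\Longrightarrow\quad\beta_{k+N}\ge2\beta_k\ \text{ for some }1\le N\le N_0 .$$
Set $k_0=0$. Let $k_{i+1}$ be such a doubling time if $\beta_{k_i}\le\beta_*$, and let $k_{i+1}=k_i+1$ otherwise. By induction,
$$\beta_{k_i}\ge\min\{2^i\beta_0,\ c_1\beta_*\}.$$
Consecutive times are at most $N_0$ apart. Between them, the bias stays above $c_1^{N_0}\beta_{k_i}$. This proves the theorem with $\gamma=(\log2)/N_0$. ∎

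## 4. Optimal accuracy near the threshold

Now $f=f_\theta$. We take $\varepsilon\le1$ small enough that $\theta$ is bounded away from $1$ in terms of $d_0$. In this section, $C$ and implicit constants depend only on $d_0$.

An *entire orbit* is a sequence $(\pi_k)_{k\in\mathbb Z}$ with $\pi_{k+1}=\mathcal T\pi_k$. Theorem 2.4 will follow by compactness from the next statement.

**Proposition 4.1.** *Let $\varepsilon$ be sufficiently small. If an entire orbit consists of aligned laws and $\inf_k\mu_1(\pi_k)>0$, then every $\pi_k$ is calibrated, and $\mu_1(\pi_k)=\mu_2(\pi_k)=x_*$.*

We describe one step using an aligned law $\pi$, and use primes for quantities attached to $\mathcal T\pi$. Put
$$x=\mu_1+\mu_2,\qquad Z=\tanh(\xi W)=\xi\theta M,\qquad S_j=d\,\mathbb EZ^j .$$
Then
$$S_1=s\mu_1,\qquad S_2=s\mu_2,\qquad S_3=s\theta^2\mu_3,\qquad S_4=s\theta^2\mu_4 .$$

For $p\in\{0,1\}$, let $P_t^{[p]}$ and $P^{[p]}$ be the measures (3.1) built from $Q(dw)=e^{-pw}\Pr(\xi W\in dw)$. Thus $P_1^{[p]}(dh)=e^{-ph}\,\mathcal T\pi(dh)$. The following Taylor estimate is proved in the Appendix.

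**Lemma 4.2.** *The mass of $P_t^{[p]}$ is $1+O(x)$. For each fixed polynomial $\varphi$, uniformly in $t$,*
$$\int\operatorname{sech}^p(u)\,\varphi(\tanh u)\,P_t^{[p]}(du)=\varphi(0)+d\,\mathbb E\Big[(1-Z)^p\sum_\pm\frac{1\pm t}2\varphi(\pm Z)-\varphi(0)\Big]+O(x^2).$$

### 4.1. Small messages

**Lemma 4.3.** *For an orbit as in Proposition 4.1, let $\bar x=\sup_kx(\pi_k)$. Then $\bar x\to0$ as $\varepsilon\to0$, uniformly over such orbits and parameters. For small $\varepsilon$, every law in the orbit satisfies $|\mu_3|\le Cx\sqrt{\bar x}$.*

*Proof.* Let the summands in (2.2) arrive at rate $d$ during the time interval $[0,1]$. Let $Y_\tau$ be the hyperbolic tangent of the partial sum at time $\tau$, and put $q(\tau)=\mathbb E(1-Y_\tau^2)$. The addition formula gives
$$\dot q(\tau)=d\,\mathbb E\Big[(1-Y_\tau^2)\Big(\frac{1-Z^2}{(1+Y_\tau Z)^2}-1\Big)\Big], \tag{4.1}$$
where $Z$ is independent of $Y_\tau$.

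First suppose that $\pi$ is calibrated. Given $|Y_\tau|$ and $|Z|$, the mean of $(1+Y_\tau Z)^{-2}$ is $(1-Y_\tau^2Z^2)^{-1}\ge1$. Thus $\dot q\ge-S_2q$. For noiseless leaves this gives the familiar bound $x_*\le1-e^{-sx_*}$, and hence $x_*\le2\varepsilon$.

Return to the given orbit. Since $\pi_k=\mathcal T^N\pi_{k-N}$ for every $N$, equation (2.3) and Cauchy–Schwarz give
$$\mu_1(\pi_k)\le\sqrt{x_*}\le\sqrt{2\varepsilon}.$$

Next, use $(1+z)^{-2}\ge1-2z$ in (4.1). Since $|y(1-y^2)|\le1/2$ on $[-1,1]$, we get
$$\dot q\ge-S_2q-|S_1-S_3| .$$
The odd function $m-\theta^2m^3$ is 2-Lipschitz on $[-1,1]$. By alignment, $|S_1-S_3|\le2s\mu_1$. Therefore $\bar\mu_2=\sup_k\mu_2(\pi_k)$ satisfies
$$\bar\mu_2\le1-e^{-s\bar\mu_2}+2s\sqrt{2\varepsilon}.$$
This forces $\bar\mu_2\to0$, and so $\bar x\to0$.

Finally, Lemma 4.2 with $p=0$ and $t=1$ gives
$$x'=sx+O(x^2),\qquad\mu_4'=s\theta^2\mu_4+O(x^2).$$
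Let $\omega\le1$ be the supremum of $\mu_4/x$ along the orbit. Then $\omega\le(\theta^2\omega+C\bar x)/(1-C\bar x)$, so $\omega\le C\bar x$. The last claim follows from $|\mu_3|\le\sqrt{\mu_2\mu_4}$. ∎

### 4.2. The bias term

**Lemma 4.4.** *For an aligned law, $\mu_1'\ge s\mu_1(1-S_2-Cx^2)$.*

*Proof.* Let $U\sim P^{[0]}$ and $Y=\tanh U$. Apply (3.2) with $g=\tanh$, and average over the sign of $Y$. This gives
$$\mu_1'=s\,\mathbb E\frac{M(1-Y^2)}{1-\theta^2M^2Y^2}.$$
The fraction minus $M(1-Y^2)$ is odd and nondecreasing in $M$. By alignment, $\mu_1'\ge s\mu_1(1-\mathbb EY^2)$. Lemma 4.2 gives $\mathbb EY^2=S_2+O(x^2)$. ∎

### 4.3. The calibration defect

Let $\mathcal H$ be the Hardy space of power series $\sum_{j\ge0}\varphi_jz^j$, with squared norm $\sum_j|\varphi_j|^2$. For real $u$ and $y=\tanh u$, define
$$(V_u\varphi)(z)=\frac{\sqrt{1-y^2}}{1+yz}\;\varphi\Big(\frac{z+y}{1+yz}\Big).$$
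These are the standard unitary operators associated with automorphisms of the disc. Unitarity follows by changing variables on the unit circle. If we put $\widehat\varphi(h)=\operatorname{sech}(h)\,\varphi(\tanh h)$, then
$$\widehat{V_u\varphi}(h)=\widehat\varphi(h+u). \tag{4.2}$$

On odd functions in $\mathcal H$, define
$$\Delta_\pi(\varphi)=\mathbb E[(1-M)\varphi(M)]=\mathbb E\big[e^{-H}\widehat\varphi(H)\big].$$
The law $\pi$ is calibrated exactly when $\Delta_\pi=0$. Cauchy–Schwarz gives $|\widehat\varphi|\le\|\varphi\|$. Hence, for every $\pi$ in the image of $\mathcal T$,
$$\|\Delta_\pi\|\le\mathbb Ee^{-H}\le\exp\big(d(e^J-1)\big). \tag{4.3}$$

**Lemma 4.5.** *Let $\pi$ be aligned and in the image of $\mathcal T$. If $x$ is sufficiently small, then*
$$\|\Delta_{\mathcal T\pi}\|\le s\,\big(1-S_1-2S_2+2S_3+Cx^2\big)\,\|\Delta_\pi\| .$$

*Proof.* Let $V=\int V_u\,P^{[1]}(du)$. The measure $P^{[1]}$ is symmetric and $V_u^*=V_{-u}$. So $V$ is self-adjoint and preserves odd functions, and we restrict it to those. By Lemma 4.2, $\|V\|\le1+Cx$.

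Lemma 3.1 and (4.2) give
$$\Delta_{\mathcal T\pi}(\varphi)=d\,\mathbb E\big[(1-Z)(V\varphi)(Z)\big].$$
For odd $\psi$, averaging over $\xi$ shows that $\mathbb E[(1-Z)\psi(Z)]=\theta\,\mathbb E[(1-M)\psi(\theta M)]$. We obtain the exact recursion
$$\Delta_{\mathcal T\pi}(\varphi)=s\,\Delta_\pi(\Theta V\varphi),\qquad\text{where }\Theta z^j=\theta^{j-1}z^j . \tag{4.4}$$

It remains to bound $\|\Theta V\|$. Split the odd functions into the span of $z$ and its orthogonal complement. The operator $\Theta$ is the identity on the first part and has norm $\theta^2$ on the second. Also,
$$V_uz=\sqrt{1-y^2}\,\frac{z+y}{(1+yz)^2},\qquad\langle V_uz,z\rangle=\operatorname{sech}(u)\,(1-2y^2).$$
By Lemma 4.2,
$$\langle Vz,z\rangle=1+d\,\mathbb E\big[(1-Z)(1-2Z^2)-1\big]+O(x^2)=1-S_1-2S_2+2S_3+O(x^2). \tag{4.5}$$

Consider the component of $\frac12(V_u+V_{-u})z$ orthogonal to $z$. For $|y|\le1/2$, it is a smooth, even, $\mathcal H$-valued function of $y$ that vanishes at $0$. For all $y$, its norm is at most $1$. Its norm is therefore at most $Cy^2\le2C(1-\operatorname{sech}u)$. By Lemma 4.2, the integral of this bound against $P^{[1]}$ is $O(x)$.

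Since $V$ is self-adjoint, both its off-diagonal blocks have norm $O(x)$. Thus $\|\Theta V\|$ is at most the operator norm of
$$\begin{pmatrix}\langle Vz,z\rangle&Cx\\ Cx&\theta^2(1+Cx)\end{pmatrix}.$$
For small $x$, the first diagonal entry exceeds the second by a constant. The norm is consequently $\langle Vz,z\rangle+O(x^2)$. Now apply (4.4) and (4.5). ∎

### 4.4. Completing the proof

*Proof of Proposition 4.1.* By Lemmas 4.3–4.5, for small $\varepsilon$, every step of the orbit satisfies
$$\frac{\|\Delta_{\mathcal T\pi}\|}{\mu_1'}\le\big(1-S_1-S_2+2S_3+Cx^2\big)\frac{\|\Delta_\pi\|}{\mu_1}\le\Big(1-\frac x2\Big)\frac{\|\Delta_\pi\|}{\mu_1}.$$
Put $\eta=\inf_k\mu_1(\pi_k)>0$. The ratio $\|\Delta_\pi\|/\mu_1$ is bounded along the orbit by (4.3), and at each step it is multiplied by at most $1-\eta/2$. Starting arbitrarily far in the past shows that it is zero. Thus every $\pi_k$ is calibrated, and in particular $\mu_1=\mu_2$.

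Let $\nu$ be the calibrated law with $|M|=\eta$. Under $\pi_{k-N}$, the sign of a leaf message has correlation $\mathbb E|M|\ge\eta$ with the leaf label. Further random flips turn it into an observation described by $\nu$. Conditional Jensen's inequality now gives
$$\mu_2(\mathcal T^N\nu)\le\mu_2(\pi_k)\le\mathbb EX_N^2 .$$
Both bounds tend to $x_*$ as $N\to\infty$, by Theorem 2.2. ∎

*Proof of Theorem 2.4.* Aligned laws on $[-\infty,\infty]$ form a weakly compact set, on which $\mathcal T$ is continuous. From any subsequence, we can extract a further one along which $\mathcal T^{k_n+j}\pi^{(n)}$ converges for each $j\in\mathbb Z$.

The limits form an entire aligned orbit, with $\mu_1\ge c$ throughout by (2.4). Proposition 4.1 shows that $\mu_1$ and $\mu_2$ of $\mathcal T^{k_n}\pi^{(n)}$ both tend to $x_*$. By (2.3),
$$\mathbb E(m_{\rho,k_n}-X_{k_n})^2=\mu_2(\mathcal T^{k_n}\pi^{(n)})-2\mu_1(\mathcal T^{k_n}\pi^{(n)})+\mathbb EX_{k_n}^2\to0 .$$
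∎

## 5. From trees to graphs

We use the following coupling from [MNS15], also stated in [MNS16, Section 5.2].

**Lemma 5.1.** *There is $r=r(a,b)>0$ such that, for a fixed vertex $v$, the labeled ball of radius $\lfloor r\log n\rfloor$ around $v$ can be coupled to agree with the broadcast tree of the same depth with probability $1-o(1)$.*

*Proof of Theorem 2.5.* Take $r$ from Lemma 5.1 and put $\alpha=\gamma r/2$. Then
$$k_n-\gamma^{-1}\log\big(1/\mu_1(\pi^{(n)})\big)\to\infty .$$
When the ball is a tree, $m_{v,k_n}$ depends only on that tree and on the initial messages directed inward from depth $k_n$. Given the labels, these messages are independent and have the prescribed laws. Hence $(\sigma_v,m_{v,k_n})$ and $(\sigma_\rho,m_{\rho,k_n})$ are at total variation distance $o(1)$.

The first assertion follows from (2.3), (2.4) and exchangeability of the vertices. For the second, abbreviate $X=X_{k_n}$ and $m=m_{\rho,k_n}$. We have $\mathbb E[\sigma_\rho\operatorname{sgn}m]=\mathbb E[X\operatorname{sgn}m]$, and
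$$0\le|X|-X\operatorname{sgn}m\le2|X-m| .$$
By Theorem 2.4, the probability of a correct guess is $\frac12+\frac12\mathbb E|X|+o(1)$, which tends to $p_T$. ∎

## Appendix: Proof of Lemma 4.2

Suppose $F$ is $C^2$ on $[-\theta,\theta]$ and $F(0)=0$. Taylor's theorem gives
$$|d\,\mathbb EF(Z)|\le(S_1+S_2)\|F\|_{C^2}\le2x\|F\|_{C^2}. \tag{A.1}$$

For $\tau\in[0,1]$, let $P_{t,\tau}$ be defined like $P_t^{[p]}$, with intensity $\tau d$ in place of $d$. Its mass is
$$\exp\Big(\tau d\,\mathbb E\Big[\Big(\frac{1-Z}{1+Z}\Big)^{p/2}-1\Big]\Big).$$
This is $1+O(x)$ by (A.1), since $x\le2$ and $\theta$ is bounded away from $1$.

Write $I_\tau(\varphi)=\int\operatorname{sech}^p(u)\,\varphi(\tanh u)\,P_{t,\tau}(du)$. The addition formulas for $\tanh$ and $\cosh$ give $\partial_\tau I_\tau(\varphi)=I_\tau(\mathcal A\varphi)$, where
$$\mathcal A\varphi(y)=d\,\mathbb E\Big[\sum_\pm\frac{1\pm t}2\Big(\frac{1-Z}{1\pm yZ}\Big)^p\varphi\Big(\frac{y\pm Z}{1\pm yZ}\Big)-\varphi(y)\Big].$$
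The expression in brackets vanishes at $Z=0$, and its denominators are bounded below for $|y|\le1$. Applying (A.1) to its derivatives in $y$ gives
$$\|\mathcal A\varphi\|_{C^j}\le C_jx\|\varphi\|_{C^{j+2}} .$$
Hence $|\partial_\tau^2I_\tau(\varphi)|=|I_\tau(\mathcal A^2\varphi)|\le Cx^2\|\varphi\|_{C^4}$. Taylor's theorem in $\tau$ gives $I_1(\varphi)=\varphi(0)+\mathcal A\varphi(0)+O(x^2)$, as claimed. ∎
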